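# Minimax Estimation of the Optimal Hinge and Logistic Risks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation, from $n$ samples, of the smallest risk attainable by a linear classifier of norm at most $B$. The features lie in the Euclidean unit ball, and nothing else is assumed about the distribution. This is a concave, non-additive functional of the distribution. Its maximum likelihood (plug-in) estimator has worst case error of order $1\wedge B/\sqrt n$, which is also the minimax excess risk of learning. We determine the minimax estimation error for the hinge and logistic losses, up to universal constants, for all $B\ge1$ and all $n$.

For the hinge loss the rate is $1\wedge B/\sqrt n$. The plug-in estimator is therefore rate-optimal, and estimating the optimal risk is as hard as achieving it. For the logistic loss the rate is
$$1\wedge\Big(\frac{B}{\sqrt{n\ln(e+n/B^2)}}+\sqrt{\frac Bn}\Big),$$
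and it is attained by a jackknife correction of regularized training losses. For every convex, nonincreasing, Lipschitz classification loss, a small constant accuracy requires order $B^2$ samples. The lower bounds come from a recursive secret sharing scheme that can be decoded by a linear program of linear size.

## I. Introduction

Jiao, Venkat, Han, and Weissman [1] characterized the worst case risk of the maximum likelihood estimator (MLE) of the entropy and of the power sums of a discrete distribution. Together with the minimax results of [2]–[4], their analysis shows that the best entropy estimator with $n$ samples performs like the MLE with $n\ln n$ samples. This is called *effective sample size enlargement*.

Entropy is the smallest achievable logarithmic loss. Jiao, Han, Fischer-Hwang, and Weissman [5] found the same enlargement for the Bayes error on a finite alphabet. They proposed, on the basis of these case studies, that estimating a fundamental limit is easier than achieving it. In both examples the predictor is chosen separately for each symbol, so the limit is a sum of functions of individual probabilities. Polynomial approximation can then be applied term by term.

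Predictors used in practice share parameters across symbols, and their optimal risk has no such form. The basic example is
$$U(P)=\min_{|w|\le B}\mathbb E_P\,\ell(Y\langle w,X\rangle),\qquad |X|\le1,\quad Y\in\{-1,1\}. \tag{1}$$
The hinge loss $\ell(t)=(1-t)_+$ gives the support vector machine, and $\ell(t)=\ln(1+e^{-t})$ gives logistic regression. Both the plug-in error and the excess risk of empirical risk minimization are $O(B/\sqrt n)$ in every dimension [6]. Can $U(P)$ be estimated more accurately?

Under modeling assumptions, related quantities can be estimated from very few samples. Dicker [7] and Verzelen and Gassiat [8] studied the noise level in linear regression. Kong and Valiant [9] showed that the error of the best linear classifier can be estimated with a sample size sublinear in the dimension, when the features are Gaussian and the labels follow a logistic model. They named general losses and general distributions as directions for future work. Distribution-free lower bounds for related problems, such as those of Blais, Ferreira Pinto, and Harms [10] for testing hypothesis classes, rest on support size estimation. They lose a logarithmic factor, which is the size of the effect in question.

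The main contribution of this paper is the minimax rate of estimating (1) for both losses. The logistic loss exhibits an enlargement by the factor $\ln(e+n/B^2)$, until the variance takes over. The hinge loss exhibits none. The difference is not caused by the kink of the hinge. There is no enlargement for any loss that is affine on a left half-line, however smooth it is. To our knowledge, neither rate was previously known.

Section II fixes notation, and Section III presents the results. Section IV explains the ideas and their sources. Sections V and VI prove the upper and lower bounds. The proofs of the main lemmas are in the Appendix.

## II. Preliminaries

The functional (1) depends only on the law of $x=YX$. Conversely, a draw of $x$ becomes a pair $(X,Y)$ when we attach an independent uniform sign. We therefore observe i.i.d. vectors $x_1,\dots,x_n$ from $P\in\mathcal M_d$, the set of discrete distributions on the unit ball of $\mathbb R^d$. Write
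$$L_P(w)=\mathbb E_P\,\ell(\langle w,x\rangle),\qquad U(P)=\min_{|w|\le B}L_P(w),\qquad B\ge1.$$
The empirical distribution is $P_n$, and the MLE of $U(P)$ is $U(P_n)$. We compare
$$R^*(n,B)=\sup_d\inf_{\hat U}\sup_{P\in\mathcal M_d}\mathbb E|\hat U-U(P)|,$$
$$R_{\rm MLE}(n,B)=\sup_d\sup_{P\in\mathcal M_d}\mathbb E|U(P_n)-U(P)|,$$
$$R_{\rm ach}(n,B)=\sup_d\inf_{|\hat w|\le B}\sup_{P\in\mathcal M_d}\mathbb E L_P(\hat w)-U(P).$$

A loss $\ell:\mathbb R\to[0,\infty)$ is *admissible* if it is convex, nonincreasing, 1-Lipschitz, and differentiable at $0$ with $\beta\triangleq-\ell'(0)>0$. Derivatives are right derivatives. Fix $0<a_1\le1\le a_2$ such that
$$\ell'(a)<-\beta/2\ \text{ for }a<a_1,\qquad \ell'(a)>-\beta/4\ \text{ for }a>a_2. \tag{2}$$
The curvature remaining in the left tail is
$$T(\sigma)\triangleq\ell'(-\sigma)-\ell'(-\infty).$$
It vanishes for the hinge loss, and it is at most $e^{-\sigma}$ for the logistic loss.

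For $\lambda>0$, let $\Phi_\lambda(P)=\min_w\{L_P(w)+\lambda|w|^2/2\}$, with minimizer $w_\lambda$. Lagrange duality gives
$$U(P)=\sup_{\lambda>0}\{\Phi_\lambda(P)-\lambda B^2/2\}. \tag{3}$$
For differentiable $\ell$ we have $\nabla L_P(w_\lambda)=-\lambda w_\lambda$. If $\lambda<\lambda'$, monotonicity of the gradient and Cauchy–Schwarz give $(|w_\lambda|-|w_{\lambda'}|)(\lambda'|w_{\lambda'}|-\lambda|w_\lambda|)\ge0$. Hence
$$|w_{\lambda'}|\le|w_\lambda|\le(\lambda'/\lambda)|w_{\lambda'}|. \tag{4}$$

*Notation:* $a\wedge b$ and $a\vee b$ are the minimum and maximum, $a_+=a\vee0$, and $a_-=(-a)_+$. The constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, depend only on $\ell$. We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable and $(P_n-P)g$ for the empirical minus the true mean of $g$.

## III. Main results

### A. Upper and lower bounds

We first record the benchmark. Its upper bound is classical [6].

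**Proposition 1.** For every admissible loss, $R_{\rm MLE}(n,B)\asymp R_{\rm ach}(n,B)\asymp1\wedge B/\sqrt n$.

For the logistic loss we use the following estimator. Let $\rho=B^2/n$. If $\rho$ exceeds a small universal constant $\rho_0$, use the MLE. Otherwise discard one observation if necessary so that $n$ is even, and put
$$J=\Big\lceil B\wedge\tfrac1{20}\ln\tfrac1\rho\Big\rceil,\qquad \varepsilon=\frac B{\sqrt{nJ}},\qquad\lambda_j=\frac{j\varepsilon}{B^2}\quad(1\le j\le J).$$
Let $P'$ and $P''$ be the empirical distributions of the two halves of the sample. Define
$$\hat S_j=2\Phi_{\lambda_j}(P_n)-\tfrac12\Phi_{\lambda_j}(P')-\tfrac12\Phi_{\lambda_j}(P'')-\lambda_jB^2/2,$$
$$V(Q)=\min_{|w|\le B}\{L_Q(w)+\lambda_J(|w|^2-B^2)/2\},$$
$$\hat U=V(P_n)\vee\max_{j\le J}\hat S_j. \tag{5}$$
Computing $\hat U$ takes $3J+1$ convex minimizations. It uses only inner products of the observations, so it also applies to kernel logistic regression.

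**Theorem 1 (Upper bound).** For the logistic loss, and for all $d$, $n$ and $B\ge1$,
$$\sup_{P\in\mathcal M_d}\mathbb E|\hat U-U(P)|\lesssim1\wedge\Big(\frac B{\sqrt{n\ln(e+n/B^2)}}+\sqrt{\frac Bn}\Big).$$

**Theorem 2 (Lower bounds).** For every admissible loss there is $c>0$ such that the following hold for all $n$ and $B\ge1$.

1. $R^*(n,B)\ge c\,(1\wedge\sqrt{B/n})$.
2. If $\sigma\ge1$ and $T(\sigma)\le c\,(1\wedge B/\sqrt{n\sigma})$, then
$$R^*(n,B)\ge c\Big(1\wedge\frac B{\sqrt{n\sigma}}\Big).$$

Both bounds hold already in dimension $d\le B^2$, for distributions on a known alphabet of size $O(B^2)$.

### B. Consequences

**Corollary 1.** For the hinge loss, and for every admissible loss that is affine on a left half-line,
$$R^*(n,B)\asymp R_{\rm MLE}(n,B)\asymp R_{\rm ach}(n,B)\asymp1\wedge\frac B{\sqrt n}.$$

This follows by taking a constant $\sigma$ with $T(\sigma)=0$. No bias correction can improve the order of the training loss of a support vector machine as an estimate of the optimal risk.

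**Corollary 2.** For the logistic loss,
$$R^*(n,B)\asymp1\wedge\Big(\frac B{\sqrt{n\ln(e+n/B^2)}}+\sqrt{\frac Bn}\Big).$$

Here we take $\sigma=C\ln(e+n/B^2)$. When $B^{2+\alpha}\le n\le e^B$ for a fixed $\alpha>0$, the best estimator with $n$ samples performs like the MLE, or the best learner, with $n\ln n$ samples. Unlike the gain for entropy, this gain disappears at $n\asymp B^2$. For both losses, $n\gg B^2$ is necessary and sufficient for consistency.

**Corollary 3.** For every admissible loss there is $c>0$ such that $R^*(n,B)\ge c$ whenever $n\le cB^2$.

This follows because $T(\sigma)\to0$ as $\sigma\to\infty$. Table I summarizes the results.

**Table I.** Orders of the sample sizes needed for a small error $\delta$.

| Loss | Minimax estimation | MLE | Learning |
|---|---|---|---|
| Hinge | $B^2/\delta^2$ | $B^2/\delta^2$ | $B^2/\delta^2$ |
| Logistic | $\dfrac{B^2}{\delta^2\ln(1/\delta)}+\dfrac B{\delta^2}$ | $B^2/\delta^2$ | $B^2/\delta^2$ |

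We do not determine the rates for the remaining admissible losses, or for a prescribed dimension much smaller than $B^2$.

## IV. Fundamental ideas of our analysis

### A. Bias

The bias of $\Phi_\lambda(P_n)$ is at most $1/(2n\lambda)$. For the logistic loss we split its sources according to the margin at $w_\lambda$.

Points with margin at least $-J$ have curvature large enough to control their gradient noise. Their contribution is nearly a quadratic form in a sample mean, as in Takeuchi's classical expansion [11]. Quenouille's half-sample jackknife [12] removes it.

Points with margin below $-J$ have almost no curvature, and their contribution is not removed. However, each has loss at least $J$, so their total probability is at most $1/J$. This is the source of the gain.

The difficulty is to justify the quadratic approximation without any condition on the dimension or the Hessian. We do so with a bounded dual certificate. The only property of the loss needed there is $|\ell'''|\le\ell''\le1$, whose use for logistic regression is due to Bach [13]. It implies the following bounds for $D(t,u)=\ell(t+u)-\ell(t)-\ell'(t)u$ and $h=\ell''(t)$:
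$$\frac{hu^2}{2+|u|}\le h\,(e^{-|u|}+|u|-1)\le D(t,u)\le\frac{hu^2}2+|u|^3. \tag{6}$$
Also $D(t,u)\le|u|$. If $|v|\le1/2$, then $vu-u^2/(2+|u|)$ is positive only when $|u|\le4|v|$. Therefore
$$D(t,u)\ge h\,\big(vu-v^2/2-16|v|^3\big)\qquad(u\in\mathbb R,\ |v|\le1/2). \tag{7}$$

### B. Variance

We use the Efron–Stein inequality in the following form, which extends to vectors coordinatewise.

**Lemma 1** [14, Thm. 3.1]. Let $f$ be a square integrable vector-valued function of independent variables, and let $f_k$ not depend on the $k$th variable. Then $\mathbb E|f-\mathbb Ef|^2\le\sum_k\mathbb E|f-f_k|^2$.

### C. Lower bounds

**Lemma 2** (Le Cam; see [15, Ch. 2]). Suppose that $U(P)\le u$ almost surely under one prior and $U(P)\ge u+g$ almost surely under another. If the two marginal laws of the sample have total variation distance $\upsilon$, then $R^*\ge g(1-\upsilon)/4$.

For additive functionals the priors are built by matching moments symbol by symbol, which costs a logarithm. We instead hide a bit at the root of a tree, by applying Shamir's secret sharing [16] recursively. A small constant fraction of the leaves reveals almost nothing, however deep the tree is.

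The degrees grow with the height, so the losses in code distance are summable. Because the code is a tree, its decoder is a linear program of linear size. Finally, there are so few high nodes that their variables can be magnified at little cost in norm. This lets us enforce every constraint using bounded features and a small total probability.

The ingredients have precedents. Concatenation is due to Forney [17]. Iterated polynomial secret sharing was used for property testing lower bounds by Ben-Eliezer, Fischer, Levi, and Rothblum [18]. Exactness of local consistency constraints on trees is standard [19].

## V. Proofs of the upper bounds

### A. The MLE and empirical risk minimization

Symmetrization and contraction give $\mathbb E\sup_{|w|\le B}|L_{P_n}(w)-L_P(w)|\le4B/\sqrt n$ [6]. Also $U(P)$ and $U(P_n)$ lie in $[0,\ell(0)]$, and the predictor $w=0$ has excess risk at most $\ell(0)$. This proves the upper bounds in Proposition 1, and Theorem 1 for $\rho>\rho_0$.

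For the rest of this section the loss is logistic and $\rho\le\rho_0$. Put
$$\Theta=e^J\le e\rho^{-1/20},\qquad\kappa=J\varepsilon=\sqrt{\rho J}.$$
Since $J\le2B$, for sufficiently small $\rho_0$ we have
$$\frac1{n\lambda_j}=\frac\kappa j,\qquad\frac Bn\le2\varepsilon^2,\qquad J^2\Theta^2\sqrt\kappa\le1. \tag{8}$$
It suffices to show that $\mathbb E|\hat U-U(P)|\lesssim\varepsilon$.

### B. Bounding the bias

Fix $\lambda=\lambda_j$ and $w=w_\lambda$. Write
$$t(x)=\langle w,x\rangle,\qquad p(x)=-\ell'(t(x)),\qquad h(x)=\ell''(t(x)).$$
Call $x$ *bad* if $t(x)<-J$, and *good* otherwise. Since $\ell(t)\ge t_-$ and $L_P(w)\le\ln2$, and since $p^2=e^{-t}h$,
$$P(\text{bad})\le1/J,\qquad p(x)^2\le\Theta h(x)\ \text{ for good }x. \tag{9}$$
Let $\xi_i$ and $\zeta_i$ be the centered versions of $p(x_i)x_i1\{x_i\text{ good}\}$ and $p(x_i)x_i1\{x_i\text{ bad}\}$. Put
$$M=\mathbb E\,h(x)xx^\top,\qquad H=M+\lambda I.$$
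Then
$$|\xi_i|,|\zeta_i|\le2,\qquad\mathbb E|\xi_i|^2\le1,\qquad\mathbb E|\zeta_i|^2\le1/J,\qquad\mathbb E\xi_i\xi_i^\top\preceq\Theta M. \tag{10}$$

Consider a sample of size $m\in\{n/2,n\}$, with bars denoting its averages. Define the *overfitting gain* $G$ by
$$\Phi_\lambda(P_m)=\Phi_\lambda(P)+(P_m-P)\ell(t)-G.$$

**Lemma 3.** There is a nonnegative random variable $W$ with $\mathbb EW\lesssim\varepsilon/J$ such that
$$\big|G-\tfrac12\bar\xi^\top H^{-1}\bar\xi\big|\le|\bar\zeta|^2/\lambda+W.$$

Put $S_j=\Phi_{\lambda_j}(P)-\lambda_jB^2/2$ and $Z_j=(P_n-P)\ell(\langle w_{\lambda_j},\cdot\rangle)$. With primes referring to the two halves,
$$\hat S_j-S_j-Z_j=-\big(2G-\tfrac12G'-\tfrac12G''\big).$$
The quadratic forms from Lemma 3 combine to $\frac12\bar\xi'^\top H^{-1}\bar\xi''$. By independence and (10), this has second moment $\lesssim\Theta/(\lambda n^2)\le\Theta\kappa/n$. Its expected absolute value is therefore $\lesssim\varepsilon/J$.

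Next, $\mathbb E|\bar\zeta|^4\lesssim(Jn)^{-2}$ by (10) and $n\ge J$. Hence $\||\bar\zeta|^2/\lambda_j\|_2\lesssim\varepsilon/j$. We bound the maximum of these terms by the square root of their sum of squares, and the maximum of the other terms by their sum. This gives
$$\mathbb E\max_{j\le J}|\hat S_j-S_j-Z_j|\lesssim\varepsilon\Big(\sum_jj^{-2}\Big)^{1/2}+J\cdot\frac\varepsilon J\lesssim\varepsilon. \tag{11}$$

### C. Bounding the variance

Let $R_j=|w_{\lambda_j}|\vee B$ and $b_j=\varepsilon R_j^2/B^2$.

**Lemma 4.** $\mathbb E\max_{j\le J}(|Z_j|-b_j/16)_+\lesssim\varepsilon$.

A large $b_j$ is harmless, because $S_j$ is then far below $U(P)$. Indeed, with $\lambda=\lambda_j$, (3) and (4) give
$$U(P)\ge\Phi_{2\lambda}(P)-\lambda B^2\ge\Phi_\lambda(P)+\frac\lambda2|w_{2\lambda}|^2-\lambda B^2\ge S_j+\lambda\Big(\frac{|w_\lambda|^2}8-\frac{B^2}2\Big).$$
Considering $|w_\lambda|\le4B$ and $|w_\lambda|>4B$ separately, we obtain
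$$b_j/16\le U(P)-S_j+\varepsilon. \tag{12}$$

### D. Proof of Theorem 1

By (11), (12) and Lemma 4, there is $E\ge0$ with $\mathbb EE\lesssim\varepsilon$ such that
$$|\hat S_j-S_j|\le U(P)-S_j+E\qquad\text{for all }j. \tag{13}$$

Let $w_V$ attain $V(P)$, and put $Z=L_{P_n}(w_V)-L_P(w_V)$. Strong convexity and the optimality condition at $w_V$ give
$$0\le V(P)+Z-V(P_n)\le\frac{|\nabla L_{P_n}(w_V)-\nabla L_P(w_V)|^2}{2\lambda_J}.$$
The right side has mean at most $1/(2n\lambda_J)=\varepsilon/2$. The loss at $w_V$ is at most $B+\ln2$ and has mean at most $\ln2$. Thus $\mathbb EZ^2\lesssim B/n\lesssim\varepsilon^2$, and
$$\mathbb E|V(P_n)-V(P)|\lesssim\varepsilon. \tag{14}$$

By duality, $V(P)$ is the supremum in (3) restricted to $\lambda\ge\lambda_J$. Since $\Phi_\lambda$ increases with $\lambda$, rounding any smaller $\lambda$ up to the grid loses at most $\varepsilon/2$. Hence
$$U(P)-\varepsilon/2\le V(P)\vee\max_jS_j\le U(P).$$
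Now (13) gives $\hat S_j\le U(P)+E$ for every $j$. It also gives $\hat S_j\ge U(P)-\varepsilon-E$ whenever $S_j\ge U(P)-\varepsilon/2$. Together with (14), this proves $\mathbb E|\hat U-U(P)|\lesssim\varepsilon$. ∎

## VI. Proofs of the lower bounds

### A. Lower bounds in Proposition 1

Let $P$ be uniform on $\{\pm e_1,\dots,\pm e_d\}$ with $d=n^2$. Jensen's inequality gives $U(P)=\ell(0)$. With probability at least $1/2$, the observations lie on distinct axes. A multiple of their sum then gives each of them margin $a_1\wedge B/\sqrt n$. By (2), $U(P)-U(P_n)\gtrsim1\wedge B/\sqrt n$ on this event.

For learning, let $d=4n$, and let $P$ be uniform on $\{s_ie_i:i\le d\}$, where the $s_i$ are independent uniform signs. Then $U(P)\le\ell(B/\sqrt d)$. Unobserved coordinates contribute zero to the expected margin of any learner, which is thus at most $B\sqrt n/d=B/(2\sqrt d)$. By Jensen's inequality and (2), the excess risk is $\gtrsim B/\sqrt n$ when $B/\sqrt d\le a_1$. Smaller $n$ are covered by monotonicity. ∎

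### B. Proof of Theorem 2, part 1

Let $d=1$. Let $P_\pi$ put masses $1/2$, $\pi$ and $1/2-\pi$ on the points $1/B$, $-1$ and $0$. With $w=Ba$ and $|a|\le1$, the risk is
$$\tfrac12\ell(a)+\pi\ell(-Ba)+(\tfrac12-\pi)\ell(0).$$
Take $\pi=\beta/(8B)$ and $\pi'=(1+\delta)\pi$, where $\delta=c(1\wedge\sqrt{B/n})\le1$.

By (2), a minimizer $a'$ for $\pi'$ satisfies $a'\ge a_1$. Using $a'$ also for $\pi$ gives
$$U(P_{\pi'})-U(P_\pi)\ge\pi\delta\,(\ell(-Ba')-\ell(0))\ge\pi\delta\beta Ba_1\gtrsim\delta.$$
The Kullback–Leibler divergence between the two samples is $\lesssim n\delta^2/B$. Pinsker's inequality and Lemma 2 finish the proof. ∎

### C. A recursive code and its linear program

Put $q_k=2^{k+2}$ and $N_k=q_1\cdots q_k$. Consider trees in which a node of height $k\ge1$ has $q_k$ children, indexed by the field $\mathbb F_{q_k}$. A node of height $k\ge0$ carries a symbol in $\mathbb F_{q_{k+1}}$. In particular, the leaves carry symbols in $\mathbb F_8$.

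Fix an injection $\mathbb F_{q_{k+1}}\to\mathbb F_{q_k}^2$. Let $\mathcal P_k$ be the set of polynomials $f(j)=f_0+f_1j+f_2j^2$ over $\mathbb F_{q_k}$ for which $(f_1,f_2)$ is the image of a symbol. Denote that symbol by $\operatorname{sym}f$. Thus $|\mathcal P_k|=2q_k^2$.

A node with symbol $z$ draws $f$ uniformly subject to $\operatorname{sym}f=z$, and gives its $j$th child the symbol $f(j)$. The draws are independent.

Given an integer $N^*\ge8$, choose $k^*$ with $N_{k^*}\le N^*<N_{k^*+1}$. Take $\lfloor N^*/N_{k^*}\rfloor$ trees of height $k^*$. There are fewer than $q_{k^*+1}$ trees, and they have $N\in[N^*/2,N^*]$ leaves in total. Give every root the same symbol $\vartheta\in\{0,1\}$, and denote the resulting leaf symbols by $s=(s_i)$.

**Lemma 5.**

1. Leaf labelings of a tree generated from different root symbols agree on at most half of the leaves.
2. If each leaf symbol is revealed independently with probability $\eta_0=2^{-9}$, the laws of the revealed data under $\vartheta=0$ and $\vartheta=1$ have total variation distance at most $1/8$.

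Introduce a real variable $a$. For each internal node $\nu$, of height $k$, introduce real variables $y_{\nu,f}$ for $f\in\mathcal P_k$. For a symbol $z$, define
$$\operatorname{out}(\nu,z)=\sum_{\operatorname{sym}f=z}y_{\nu,f},\qquad
\operatorname{in}(\nu,z)=\begin{cases}\sum_{f(j)=z}y_{\nu',f}&\nu\text{ is the }j\text{th child of }\nu',\\ a\,1\{z=0\}&\nu\text{ is a root}.\end{cases}$$
The form $\operatorname{in}$ is also defined at leaves, where it has 16 terms.

Let $\mathcal G_\nu$ consist of the linear forms $y_{\nu,f}$ and $\operatorname{in}(\nu,z)-\operatorname{out}(\nu,z)$. At height $k$ there are at most $4q_k^2$ of them. Each has at most $5q_k\le q_k^2$ terms, with coefficients $\pm1$. Define the agreement and the penalty
$$A=\frac1N\sum_{\text{leaves }i}\operatorname{in}(i,s_i),\qquad\Pi=\sum_{\text{internal }\nu}\frac{N_{k(\nu)}}N\sum_{g\in\mathcal G_\nu}g_-,$$
where $k(\nu)$ is the height of $\nu$.

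**Lemma 6.** If $\vartheta=0$ and $a\ge0$, some $y$ satisfies $\Pi=0$ and $A=a$, with one entry equal to $a$ at each internal node and all other entries zero. If $\vartheta=1$, then $A-\Pi\le a_+/2$ for every $(a,y)$.

### D. Proof of Theorem 2, part 2

Let $K=C_1\sigma$, $N^*=\lfloor c_1B^2/K^2\rfloor$ and $\delta=c_2(1\wedge B/\sqrt{n\sigma})$. We choose $C_1$ large, then $c_1$ small, and then $c_2\le1/2$ small. If $N^*<8$, then $B\lesssim\sigma$, and the claim follows from part 1. So assume $N^*\ge8$.

*Coordinates.* The predictor $w$ has coordinates
$$w_0=\Omega a,\qquad w_{\nu,f}=K_{k(\nu)}\,y_{\nu,f},\qquad\text{where }\Omega=\frac B{2a_2},\quad K_k=16^kK.$$
Since $N_k\ge2^{k^2/2}$, we have $\sum_k256^k/N_k<\infty$. For small $c_1$, this has three consequences:

- $K_{k^*}^2\lesssim K^2N$, so $\Omega\ge K_{k^*}$.
- The dimension is $1+\sum_k2q_k^2N/N_k\lesssim N$, which is at most $B^2$.
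- For $a\le a_2$, the point in the first part of Lemma 6 satisfies $|w|^2\le B^2/4+a_2^2\sum_kK_k^2N/N_k\le B^2$.

*The distribution.* Let $\beta'=-\ell'(-\sigma)\in[\beta,1]$ and $\gamma=\beta/4$. Define $\tau$ and $F$ by
$$2\beta'\tau K(2-\delta)=\gamma,\qquad F=\beta'\tau K\delta.$$
Then $\tau\le1/(8K)$ and $\gamma\delta/4\le F\le\gamma/2$. We specify each support point $x$ of $P_s$ by its linear form $\langle w,x\rangle$.

| Index | $\langle w,x\rangle$ | Probability |
|---|---|---|
| one point | $a$ | $1/2$ |
| leaf $i$, $z\in\mathbb F_8$ | $-K(2a+\operatorname{in}(i,z))$ | $\tau(1-\delta)/(8N)$ |
| leaf $i$, $z\in\mathbb F_8$ | $-K(2a-\operatorname{in}(i,z))$ | $\tau(1-\delta)/(8N)+\tau\delta\,1\{z=s_i\}/N$ |
| $g\in\mathcal G_\nu$, $k=k(\nu)$ | $(K_k/q_k)\,g$ | $FN_kq_k/(\beta NK_k)$ |

All these points lie in the unit ball. In the second and third rows, the coefficient of $w_0$ has size at most $1/8$, and there are 16 other coefficients of size $1/16$. In the last row there are at most $q_k^2$ coefficients, each of size at most $1/q_k$.

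The last row has total probability at most
$$\frac F\beta\sum_k\frac{4q_k^3}{K_k}\le\frac{256F}{\beta K}.$$
For large $C_1$ the listed probabilities sum to less than one, and we put the remainder at $x=0$. The alphabet has size $O(N)$. Only the third row depends on $s$, and its total probability does not.

*Separation.* Let $\Psi(\gamma')=\min_a\{\ell(a)/2+\gamma'a\}$. For $\gamma'\in[\beta/8,\beta/4]$, the minimizers lie in $[a_1,a_2]$ by (2). Consequently
$$\Psi(\gamma-F/2)-\Psi(\gamma-F)\ge a_1F/2. \tag{15}$$

In the second and third rows, replace $\ell$ by its supporting line at $-\sigma$, which has slope $-\beta'$. Their contribution to the risk becomes a constant plus $\gamma a-FA$. Let $b_0$ be the sum of this constant and the contribution of $x=0$. It does not depend on $s$.

The supporting line lies below $\ell$, and $\ell(t)\ge\beta t_-$. Hence, for every $w$,
$$L_{P_s}(w)\ge b_0+\tfrac12\ell(a)+\gamma a-F(A-\Pi).$$
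If $\vartheta=1$, Lemma 6 bounds the right side below by $b_0+\ell(a)/2+\gamma a-Fa_+/2$. This expression decreases on $a\le0$. Therefore
$$U(P_s)\ge b_0+\Psi(\gamma-F/2). \tag{16}$$

If $\vartheta=0$, let $a$ attain $\Psi(\gamma-F)$, and use the point from Lemma 6. For $C_1\ge1/a_1$, the margins in the second and third rows lie in $[-3Ka_2,-\sigma]$. On this interval, $\ell$ exceeds its supporting line by at most $3Ka_2T(\sigma)$. These rows have total probability at most $2\tau$. Every margin in the last row is nonnegative. Thus
$$U(P_s)\le b_0+\Psi(\gamma-F)+a_2T(\sigma)+\frac{256F\ell(0)}{\beta K}. \tag{17}$$

For large $C_1$, the last term is at most $a_1F/8$. The hypothesis on $T(\sigma)$, with $c$ small enough, gives the same bound for the preceding term. By (15)–(17), the values of $U$ under the two priors are separated by at least $a_1F/4\gtrsim\delta$.

*Indistinguishability.* Draw a Poisson number of observations with mean $4n$. The counts outside the third row do not depend on $s$. Given $s$, the third-row count vectors of different leaves are independent. At leaf $i$ the law is $Q_{s_i}$, a product of eight Poisson laws.

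Let $Q$ be the product of eight Poisson laws with mean $\mu=4n\tau(1-\delta)/(8N)$. The law $Q_z$ increases the $z$th mean by $4n\tau\delta/N$. Hence
$$D_{\rm KL}(Q_z\|Q)\le\frac{(4n\tau\delta/N)^2}\mu\le\frac{64n\tau\delta^2}N\lesssim\frac{n\sigma\delta^2}{B^2}.$$
For small $c_2$, Pinsker's inequality gives $\sum_z\operatorname{TV}(Q_z,Q)\le\eta_0$. The pointwise minimum of the eight laws then has mass at least $1-\eta_0$. We can therefore write
$$Q_z=(1-\eta_0)Q^\circ+\eta_0Q_z^\circ,$$
where the probability law $Q^\circ$ does not depend on $z$.

The observations can thus be simulated from the revealed data in Lemma 5. Their two marginal laws have total variation distance at most $1/8$. The Poisson sample size is independent of $s$, and it is at least $n$ with probability at least $7/8$. Conditioning on this event and keeping the first $n$ observations gives distance at most $1/7$. Lemma 2 now yields $R^*(n,B)\gtrsim\delta$. ∎

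## Appendix: Proofs of the main lemmas

### A. Proof of Lemma 3

Write $h_i=h(x_i)$ and $t_i=t(x_i)$. Since $\lambda w=\mathbb E\,p(x)x$,
$$G=\max_u\Big\{\langle\bar\xi+\bar\zeta,u\rangle-\frac\lambda2|u|^2-\frac1m\sum_iD(t_i,\langle x_i,u\rangle)\Big\}. \tag{18}$$
We use $1/(m\lambda)\le2\kappa$ throughout. The symbol $\mathbb E_x$ denotes integration over an independent $x\sim P$.

*Step 1: the linearized solution.* Put $\Delta=H^{-1}\bar\xi$, and let
$$s(x)=\langle x,\Delta\rangle=\frac1m\sum_kx^\top H^{-1}\xi_k,\qquad s_i=s(x_i).$$
Let $s^i(x)$ and $s^{ik}(x)$ be this sum with the indicated terms deleted.

For fixed $x$, the summands are independent, centered, and bounded by $4\kappa$. By (10), their variances sum to at most $\Theta x^\top H^{-1}x/m\le2\Theta\kappa$. Each of these sums therefore has $L^4$ norm $\lesssim\sqrt{\Theta\kappa}$. Since $|s_i-s^i(x_i)|\le4\kappa$,
$$\|s_i\|_4\lesssim\sqrt{\Theta\kappa},\qquad\mathbb E|\Delta|^2\le\frac1{m\lambda^2}\lesssim\kappa^2n. \tag{19}$$

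*Step 2: bounded dual variables.* Let $\phi(s)=\frac14\tanh(4s)$ and $\chi(s)=s-\phi(s)$. Then
$$0\le\chi'(s)\le1\wedge16s^2,\qquad|\chi''(s)|\lesssim1,\qquad|\chi(s)|\lesssim s^2.$$
With expectations taken for fixed $x$, define
$$v^i(x)=\phi(s^i(x))-\mathbb E\phi(s^i(x))=s^i(x)-\big[\chi(s^i(x))-\mathbb E\chi(s^i(x))\big],$$
and put $v_i=v^i(x_i)$. Then
$$|v_i|\le\tfrac12,\qquad\|v_i\|_4\lesssim\sqrt{\Theta\kappa},\qquad\|v_i-s_i\|_2\lesssim\Theta\kappa. \tag{20}$$

We claim that the residual $r=M\Delta-\frac1m\sum_ih_iv_ix_i$ satisfies
$$\mathbb E|r|^2\lesssim\Theta^2\kappa/n. \tag{21}$$
Since $\frac1m\sum_is^i=(1-\frac1m)s$, we have
$$r=\frac{M\Delta}m+\frac1m\sum_ig_i-\frac1m\sum_if_i,$$
where
$$g_i=\mathbb E_x\big[h\,(\chi(s^i)-\mathbb E\chi(s^i))\,x\big],\qquad f_i=h_iv_ix_i-\mathbb E_x[h\,v^ix].$$
The first term of $r$ has norm at most $2/m$, which is within the bound (21).

For the terms $f_i$, we have $\mathbb E|f_1|^2\lesssim\Theta\kappa$. Obtain $f_1'$ and $f_2'$ by replacing $\phi(s^1)$ and $\phi(s^2)$ with $\phi(s^{12})$, leaving the deterministic centering functions unchanged. Both $f_1$ and $f_1'$ are centered in $x_1$, and $f_1'$ does not depend on $x_2$. The symmetric statements hold for $f_2$ and $f_2'$. Hence
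$$\mathbb E\langle f_1,f_2\rangle=\mathbb E\langle f_1-f_1',f_2-f_2'\rangle\le\frac{\mathbb E\,\mathbb E_x[h\,(x^\top H^{-1}\xi_2)^2]}{m^2}\le\frac1{\lambda m^2}\lesssim\frac\kappa n.$$
Thus $\mathbb E|\frac1m\sum_if_i|^2\lesssim\Theta\kappa/n$.

For the centered vector $g_1$, apply Lemma 1. By Taylor's formula, deleting the $k$th summand changes $g_1$ by
$$\frac1mM_kH^{-1}\xi_k+O\Big(\frac{\xi_k^\top H^{-1}MH^{-1}\xi_k}{m^2}\Big),\qquad M_k=\mathbb E_x[h\,\chi'(s^{1k})\,xx^\top].$$
The remainder has norm $\lesssim\kappa/n$. The matrix $M_k$ is independent of $\xi_k$ and satisfies $0\preceq M_k\preceq H$. By (10),
$$\mathbb E|M_kH^{-1}\xi_k|^2\le\Theta\,\mathbb E\operatorname{tr}(M_kH^{-1}M_k)\le\Theta\,\mathbb E\operatorname{tr}M_k\lesssim\Theta^2\kappa.$$
Summing over $k$ gives $\mathbb E|g_1|^2\lesssim\Theta^2\kappa/n$. This proves (21).

*Step 3: negligible terms.* Call a random variable *negligible* if its expected absolute value is
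$$\lesssim\Theta^2\kappa^{3/2}+\sqrt{\Theta\kappa/n}.$$
By (8), this quantity is $\lesssim\varepsilon/J$. By (19)–(21), the following are negligible:
$$\langle\Delta,r\rangle,\qquad|r|^2/\lambda,\qquad\frac1m\sum_i|s_i|^3,\qquad\frac1m\sum_i|v_i|^3.$$
We have $\langle\Delta,r\rangle=\Delta^\top M\Delta-\frac1m\sum_ih_iv_is_i$. Combining this with (19) and (20), both $\frac1m\sum_ih_is_i^2$ and $\frac1m\sum_ih_iv_i^2$ equal $\Delta^\top M\Delta$ up to negligible terms.

The term $\langle\Delta,\bar\zeta\rangle=m^{-2}\sum_{i,k}\xi_i^\top H^{-1}\zeta_k$ is also negligible. Its off-diagonal part is a degenerate U-statistic, with second moment
$$\lesssim m^{-2}\,\mathbb E(\xi_1^\top H^{-1}\zeta_2)^2\le\frac\Theta{\lambda m^2}\lesssim\frac{\Theta\kappa}n.$$
For the diagonal part, expand $\xi_1^\top H^{-1}\zeta_1$ into uncentered vectors and their means. The product of the two uncentered vectors vanishes, since no point is both good and bad. By (9), each of the other three terms has expected absolute value at most $\sqrt{\Theta/\lambda}$. The diagonal part thus has $L^1$ norm at most $3\sqrt{\Theta/\lambda}/m\lesssim\sqrt{\Theta\kappa/n}$.

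*Step 4: comparison.* Take $u=\Delta$ in (18) and use the upper bound in (6). Up to negligible terms,
$$G\ge\Delta^\top H\Delta-\frac\lambda2|\Delta|^2-\frac12\Delta^\top M\Delta=\frac12\Delta^\top H\Delta.$$
For the reverse inequality, insert (7) with $v=v_i$ into (18), and maximize over $u$. Since $\bar\xi=\lambda\Delta+M\Delta$,
$$G\le\frac{|\lambda\Delta+\bar\zeta+r|^2}{2\lambda}+\frac1{2m}\sum_ih_iv_i^2+\frac{16}m\sum_i|v_i|^3.$$
The first term is at most
$$\frac\lambda2|\Delta|^2+\langle\Delta,\bar\zeta+r\rangle+\frac{|\bar\zeta|^2+|r|^2}\lambda.$$
Hence $G\le\frac12\Delta^\top H\Delta+|\bar\zeta|^2/\lambda$, up to negligible terms. Finally, $\Delta^\top H\Delta=\bar\xi^\top H^{-1}\bar\xi$. ∎

### B. Proof of Lemma 4

Use $w^\circ=w_{\lambda_J}$ as a common reference point. Define $t,p,h$ and the bad set $\mathcal B$ from $w^\circ$. By (4), $R_J\le R_j$. Put $u_j(x)=\langle w_{\lambda_j}-w^\circ,x\rangle$, so that $|u_j|\le2R_j$, and decompose
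$$\ell(t+u_j)=\ell(t)-u_j1_{\mathcal B}+g_j.$$
We treat the three terms using $|z|\le b+z^2/(4b)$ for $b>0$.

*First term.* We have $\mathbb EZ_J^2\lesssim R_J/n$, and
$$|Z_J|\le b_j/48+12Z_J^2/b_J.$$
The last term has mean $\lesssim B/(n\varepsilon)\lesssim\varepsilon$.

*Second term.* Let $z=(P_n-P)(x1_{\mathcal B})$. Then $\mathbb E|z|^2\le1/(Jn)=\varepsilon^2/B^2$, and
$$|(P_n-P)(u_j1_{\mathcal B})|\le2R_j|z|\le b_j/48+48B^2|z|^2/\varepsilon.$$
The last term does not depend on $j$ and has mean at most $48\varepsilon$.

*Third term.* Off $\mathcal B$, we have $g_j=-pu_j+D(t,u_j)$ and $p^2\le\Theta h$. On $\mathcal B$, we have $g_j=(1-p)u_j+D(t,u_j)$ and $(1-p)^2=e^th\le h$. By (6) and $D(t,u)\le|u|$,
$$g_j^2\lesssim\Theta R_j\,D(t,u_j).$$
Convexity gives
$$\mathbb ED(t,u_j)\le\langle\nabla L_P(w_{\lambda_j})-\nabla L_P(w^\circ),\,w_{\lambda_j}-w^\circ\rangle\le4\lambda_JR_j^2.$$
Also $R_j\lesssim B/\sqrt\varepsilon$, because $\lambda_j|w_{\lambda_j}|^2/2\le\ln2$. Using $\lambda_J=\kappa/B^2$ and (8),
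$$\mathbb E\big(|(P_n-P)g_j|-b_j/48\big)_+\lesssim\frac{\Theta\lambda_JR_j^3}{nb_j}=\frac{\Theta\kappa R_j}{n\varepsilon}\lesssim\Theta\kappa\sqrt\varepsilon.$$
The sum over $j$ is $\lesssim J^2\Theta\varepsilon^{3/2}\le\varepsilon$. Adding the three bounds proves the lemma. ∎

### C. Proof of Lemma 5

For part 1, let $\alpha_k$ be the largest fraction of agreeing leaves below two different symbols at height $k$. Then $\alpha_0=0$. Different symbols give different polynomials of degree at most two, and these agree at no more than two children. Hence $\alpha_k\le\alpha_{k-1}+2/q_k$, and $\sum_{k\ge1}2/q_k=1/2$.

For part 2, condition on the set of revealed leaves, and call those leaves *exposed*. Call an internal node exposed if at least two of its children are exposed.

The law of the revealed symbols below an unexposed node does not depend on its symbol. This follows by induction on the height. The unexposed children contribute no dependence. There is at most one exposed child, and its symbol $f(j)$ is uniform because $f_0$ is uniform.

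Let $\eta_k$ be the probability that a node of height $k$ is exposed. Disjoint subtrees are independent, so $\eta_k\le q_k^2\eta_{k-1}^2$. The numbers $\theta_k=4q_{k+1}^2\eta_k$ therefore satisfy $\theta_k\le\theta_{k-1}^2$ and $\theta_0=1/2$. Some root is exposed with probability at most $q_{k^*+1}\eta_{k^*}\le1/8$. ∎

### D. Proof of Lemma 6

If $\vartheta=0$, put weight $a$ on the polynomial actually drawn at each internal node. All forms in $\mathcal G_\nu$ are then nonnegative, and $\operatorname{in}(i,s_i)=a$ at each leaf.

Now let $\vartheta=1$. Let $M_\nu(z)\in[0,1]$ be the largest fraction of leaves below $\nu$ on which $s$ agrees with a labeling generated from the symbol $z$. At a leaf, $M_i(z)=1\{z=s_i\}$. For an internal node $\nu$ with children $\nu_j$, put
$$M_\nu[f]=\frac1{q_k}\sum_jM_{\nu_j}(f(j)).$$
Then $0\le M_\nu[f]\le M_\nu(\operatorname{sym}f)\le1$.

Define $V_\nu=\sum_z\operatorname{in}(\nu,z)M_\nu(z)$. For arbitrary real $(a,y)$,
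$$\frac1{q_k}\sum_jV_{\nu_j}=\sum_fy_{\nu,f}M_\nu[f]\le\sum_z\operatorname{out}(\nu,z)M_\nu(z)+\sum_f(y_{\nu,f})_-\le V_\nu+\sum_{g\in\mathcal G_\nu}g_-.$$
Multiply by $N_k/N$ and sum over the internal nodes. The terms $V_\nu$ telescope, so $A-\Pi$ is at most the average of $V_\nu$ over the roots. At a root, $V_\nu=aM_\nu(0)\le a_+/2$ by part 1 of Lemma 5. ∎

## References

[1] J. Jiao, K. Venkat, Y. Han, and T. Weissman, "Maximum likelihood estimation of functionals of discrete distributions," *IEEE Trans. Inf. Theory*, vol. 63, 2017.

[2] G. Valiant and P. Valiant, "Estimating the unseen: an $n/\log n$-sample estimator for entropy and support size, shown optimal via new CLTs," in *Proc. STOC*, 2011.

[3] J. Jiao, K. Venkat, Y. Han, and T. Weissman, "Minimax estimation of functionals of discrete distributions," *IEEE Trans. Inf. Theory*, vol. 61, 2015.

[4] Y. Wu and P. Yang, "Minimax rates of entropy estimation on large alphabets via best polynomial approximation," *IEEE Trans. Inf. Theory*, vol. 62, 2016.

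[5] J. Jiao, Y. Han, I. Fischer-Hwang, and T. Weissman, "Estimating the fundamental limits is easier than achieving the fundamental limits," arXiv:1707.01203.

[6] P. L. Bartlett and S. Mendelson, "Rademacher and Gaussian complexities: risk bounds and structural results," *J. Mach. Learn. Res.*, vol. 3, 2002.

[7] L. H. Dicker, "Variance estimation in high-dimensional linear models," *Biometrika*, vol. 101, 2014.

[8] N. Verzelen and E. Gassiat, "Adaptive estimation of high-dimensional signal-to-noise ratios," *Bernoulli*, vol. 24, 2018.

[9] W. Kong and G. Valiant, "Estimating learnability in the sublinear data regime," in *Proc. NeurIPS*, 2018, arXiv:1805.01626.

[10] E. Blais, R. Ferreira Pinto Jr., and N. Harms, "VC dimension and distribution-free sample-based testing," in *Proc. STOC*, 2021, arXiv:2012.03923.

[11] K. Takeuchi, "Distribution of informational statistics and a criterion of model fitting," *Suri-Kagaku*, vol. 153, 1976.

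[12] M. H. Quenouille, "Approximate tests of correlation in time-series," *J. Roy. Statist. Soc. B*, vol. 11, 1949.

[13] F. Bach, "Self-concordant analysis for logistic regression," *Electron. J. Statist.*, vol. 4, 2010.

[14] S. Boucheron, G. Lugosi, and P. Massart, *Concentration Inequalities*. Oxford University Press, 2013.

[15] A. B. Tsybakov, *Introduction to Nonparametric Estimation*. Springer, 2009.

[16] A. Shamir, "How to share a secret," *Commun. ACM*, vol. 22, 1979.

[17] G. D. Forney, *Concatenated Codes*. MIT Press, 1966.

[18] O. Ben-Eliezer, E. Fischer, A. Levi, and R. D. Rothblum, "Hard properties with (very) short PCPPs and their applications," in *Proc. ITCS*, 2020, arXiv:1909.03255.

[19] M. J. Wainwright and M. I. Jordan, "Graphical models, exponential families, and variational inference," *Found. Trends Mach. Learn.*, vol. 1, 2008.
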